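\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\disp}{\operatorname{disp}}

\title{Logarithmic Approximation for Location Routing\\ with Arbitrary Facility Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Capacitated Location Routing, facilities are opened and clients are supplied from them by vehicle tours, subject to hard capacities on both facilities and vehicles. For arbitrary capacities, the best known guarantee is the bifactor approximation of Carrasco Heine, Demleitner, and Matuschke. It exceeds each facility capacity by at most an $\varepsilon$-fraction of a vehicle load and costs $O(1/\varepsilon)$ times the optimum. We reduce the cost factor to $O(\log(1/\varepsilon)\log\log(1/\varepsilon))$ with the same excess. We also give algorithms that exceed no capacity at all, with factors $O(\log\bar u\log\log\bar u)$ and $O(\log n)$, where $\bar u$ is the vehicle capacity and $n$ is the number of locations. None of these results needs the assumption, used in the recent constant-factor approximation of Zhao and Xiao, that every facility can fill a vehicle. Whether a constant factor is possible without that assumption remains open.
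\end{abstract}

\section{Introduction}\label{sec:intro}

Location Routing asks where to open facilities when the clients are going to be supplied by vehicle tours. Capacities tie the two decisions together, since each vehicle carries a limited load and each facility provides a limited supply.

The problem is hardest to handle when a facility may hold less than one vehicle load. Such a facility behaves like a single small vehicle. Several of them cannot share a long trip, unless a larger facility nearby hands them some of its own clients and makes the trip in their place. If the capacities have many different magnitudes, this exchange can repeat on many levels.

\citet{CDM} gave a bifactor approximation for arbitrary capacities and asked for a constant-factor approximation that respects all capacities. \citet{ZXcable} recently found one for instances in which no facility is smaller than a vehicle. In this paper we treat arbitrary capacities. We improve the cost factor of the bifactor approximation exponentially, and we obtain logarithmic guarantees without any excess.

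\subsubsection*{Structure of this paper}
The rest of Section~\ref{sec:intro} defines the problem and describes earlier work and our results. Section~\ref{sec:bounds} simplifies the instances and replaces tours by integer vectors. Section~\ref{sec:algorithm} contains the main algorithm and its analysis. Section~\ref{sec:variants} gives the $O(\log n)$-approximation and treats unsplit deliveries. Section~\ref{sec:conclusions} concludes.

\subsection{Formal Problem Definition}
An instance of \emph{Capacitated Location Routing} (CLR) has a set $F$ of facilities, with opening costs $f(w)\ge0$ and capacities $u(w)\in\mathbb Z_+$, and a set $C$ of clients, with demands $d(v)\in\mathbb Z_+$. It also has a positive integer vehicle capacity $\bar u$ and a metric $c$ on $V:=F\cup C$. Distinct points may have distance zero. We write $n:=|V|$ and extend $u$ and $d$ to $V$ by zero.

A solution opens some facilities and chooses tours. Each tour starts and ends at an open facility and delivers at most $\bar u$ units to the clients it visits. Every client must receive its demand, possibly from several tours. The \emph{load} of a facility is the amount delivered by its tours. The solution is \emph{feasible} if every facility $w$ has load at most $u(w)$. Its cost is the sum of the opening costs and the tour lengths.

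We assume that a feasible solution exists and let $\OPT$ be the least cost of one. By integrality of flows, the deliveries of a feasible solution may be taken to be integers. Our algorithms list their tours explicitly, so their running times depend on $d(C)/\bar u$. Logarithms are to base $2$, and $O(\cdot)$ hides absolute constants only.

\subsection{Previous Results on Approximating Location Routing and Related Problems}

\subsubsection*{Facility Location}
The case $\bar u=1$ is Capacitated Facility Location, for which local search gives a factor arbitrarily close to $5$ \citep{BGG}. Serving each unit of demand by its own round trip then gives an $O(\bar u)$-approximation for CLR. The standard linear program can be rounded if capacities may be doubled \citep{AMMP}. \citet{ASS} strengthened it by flow-based inequalities and obtained a constant factor with the original capacities.

\subsubsection*{Vehicle Routing}
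If there are no opening costs and all capacities are multiples of $\bar u$, then CLR becomes multi-depot split-delivery routing with a limited fleet of identical vehicles. A $2$-approximation on trees \citep{Hu} gives a factor $O(\log n)$ for this case through tree embeddings. See \citet{ZSX} for this observation and for parameterized algorithms. \citet{ZXcable} obtain a constant factor.

\subsubsection*{Location Routing}
For uncapacitated facilities, \citet{HKM} obtained a constant factor, building on \citet{RS}, and \citet{ZXW} improved the constant. For capacitated facilities, \citet{CDM} compute a solution with loads at most $u(w)+\varepsilon\bar u$ and cost at most $(4+2\alpha/\varepsilon)\OPT$, where $\alpha$ is an approximation factor for Capacitated Facility Location.

\citet{ZXcable} compute a feasible solution of cost at most $20\cdot2^{33}\OPT$, provided that $u(w)\ge\bar u$ for all $w$. They also show that their underlying relaxation can be arbitrarily weak otherwise. Their algorithm can be applied to a general instance after raising all facility capacities to at least $\varepsilon\bar u$ and lowering the vehicle capacity to this value, but the resulting factor is again $O(1/\varepsilon)$.

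\subsection{Our Contribution}
Our main result, Theorem~\ref{thm:bifactor}, keeps the load bound $u(w)+\varepsilon\bar u$ and lowers the cost factor to $O(\log(4/\varepsilon)\log\log(4/\varepsilon))$. It follows from Theorem~\ref{thm:exact}, which gives feasible solutions within a factor $O(\log(4\bar u)\log\log(4\bar u))$. Theorem~\ref{thm:tree} gives feasible solutions within an expected factor $O(\log n)$, however large the capacities are. To our knowledge, these are the first polylogarithmic guarantees for CLR with arbitrary capacities.

The main algorithm has two new ingredients. The first is a description of solutions by shipments whose sizes are powers of two. In this description solutions can be added and subtracted, and each size can be rounded separately. The second is a rounding procedure that selects small supplies without overloading the larger facilities on which they rely. We combine these with the decomposition into regions of \citet{ZXcable,ZXcover}, and we open facilities by adapting the inequalities of \citet{ASS}.

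We do not obtain a constant factor. If $u(w)\ge\bar u$ for all $w$, the result of \citet{ZXcable} remains asymptotically stronger. Our constants are large and have not been optimized.

\section{Spanning Trees and Level Vectors}\label{sec:bounds}

\subsection{Spanning Tree Lower Bound and Preprocessing}
We use the following bound of \citet{HKM}; see also \citet[Lemma~1]{CDM}.

\begin{lemma}\label{lem:mst}
One can compute in polynomial time a forest covering all clients, with exactly one facility in each tree, whose length plus half the opening cost of its facilities is at most $\OPT$.
\end{lemma}

\begin{lemma}\label{lem:units}
Let $h\ge0$ be an integer and $q:=\bar u/2^h$. One can construct an instance with at most $d(C)/q$ clients of unit demand, vehicle capacity $2^h$, and optimum $O(\OPT)$. Each of its feasible solutions yields a solution of the original instance with loads at most $u(w)+2q$, at additional cost $O(\OPT)$.
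\end{lemma}

\begin{proof}
Double and shortcut each tree of Lemma~\ref{lem:mst}, and cut the demand along the resulting tour into consecutive portions of size $q$. The remainder is less than $q$ and is served by the facility of the tree. Each full portion becomes a unit client, located at its first original client. Facility $w$ receives capacity $\lceil u(w)/q\rceil$. The portions occupy edge-disjoint paths of total length $O(\OPT)$. A tour that serves a unit client can serve its portion by a detour along this path, which proves the second statement.

Now scale the deliveries of an optimal solution by $1/q$. This gives a flow from facilities through tours to portions in which every full portion receives one unit, every tour carries at most $2^h$, and facility $w$ sends at most $\lceil u(w)/q\rceil$. An integral flow with the same bounds assigns each portion to a tour that visits one of its clients. The detours to the unit clients cost $O(\OPT)$.
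\end{proof}

We call an instance \emph{split} if its facilities are divided into \emph{small} ones, with capacity at most $\bar u$ and no opening cost, and \emph{large} ones, whose capacity is a multiple of $\bar u$. Small facilities are always open.

\begin{lemma}\label{lem:split}
At the loss of a factor $3$, we may assume that the instance is split.
\end{lemma}

\begin{proof}
Discard facilities of capacity zero, and write $u(w)=k\bar u+\rho$ with $1\le\rho\le\bar u$. Replace $w$ by a large facility with capacity $k\bar u$ and opening cost $f(w)$, and a small facility with capacity $\rho$, attached to $w$ by a pendant edge of length $f(w)$. Solutions of the new instance map back at no extra cost. Conversely, assign the first $\rho$ units delivered from $w$ to the small facility. This duplicates at most one tour. The tours of the small facility can be merged into one, which pays $2f(w)$ for the pendant edge.
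\end{proof}

\subsection{Level Vectors}
Let $\bar u=2^h$. For a vector $\nu\in\mathbb R^V$ with sum zero, let $\|\nu\|$ be the least cost of a flow whose \emph{divergence}, outflow minus inflow, is $\nu$. This is a seminorm. If $\nu$ is integral, some optimal flow is integral and uses only nodes in the support of $\nu$.

A \emph{level vector} is a tuple $N=(N_0,\dots,N_h)$ of vectors in $\mathbb Z^V$, each with sum zero. We put $N_{h+1}:=0$ and
\[
 c(N):=\sum_{j=0}^h\|N_j-2N_{j+1}\|.
\]
One should think of $N_j-2N_{j+1}$ as the divergence of the shipments of size $2^j$, much like the cable types of buy-at-bulk network design \citep{GMM}. We call $N$ \emph{feasible} for a set of open facilities if
\begin{equation}\label{eq:feasible}
 N_0\le u-d\qquad\text{and}\qquad 2^jN_j\le u\quad(1\le j\le h),
\end{equation}
where closed facilities have capacity zero.

\begin{lemma}\label{lem:levels}
(a) A feasible solution with tour length $\ell$ yields a feasible level vector $N$. There are flows along the tours with divergences $N_j-2N_{j+1}$ and total cost at most $(h+1)\ell$.

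(b) A feasible level vector $N$ yields a feasible solution with tour length at most $2c(N)$.
\end{lemma}

\begin{proof}
(a) If a vehicle carries $t$ units along an edge, send $\lfloor t/2^j\rfloor$ along that edge. Let $N_j$ be the divergence of the sum of these flows. Then \eqref{eq:feasible} holds, and $\lfloor t/2^j\rfloor-2\lfloor t/2^{j+1}\rfloor$ is $0$ or $1$.

(b) Decompose an optimal integral flow for $N_j-2N_{j+1}$ into unit arcs, and give each the \emph{size} $2^j$. At a node $a$, the outgoing size minus the incoming size, over arcs of size at least $2^j$, is $2^jN_j(a)$.

Regard the arcs leaving $a$, and the $d(a)$ units of demand at $a$, as items. Process them by decreasing size. Pack each item into an arc entering $a$ that has room for it, and assign it to $a$ itself if there is none. When an item of size $2^j$ is assigned to $a$, all entering arcs of size at least $2^j$ are full, because their remaining room is a multiple of $2^j$. By \eqref{eq:feasible}, the total size assigned to $a$ is therefore at most $u(a)$.

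Arcs that are packed into one another cyclically have equal sizes and contain nothing else. So every unit of demand lies, through repeated packing, in an arc assigned to an open facility. Such an arc and all arcs packed within it form a connected graph that contains the facility and at most $2^h$ units of demand. Double and shortcut each of these graphs.
\end{proof}

\subsection{Approximation Gap for Level Vectors}
The loss in Lemma~\ref{lem:levels}(a) is unavoidable, so an analysis through $c(N)$ cannot give a factor below order $\log\bar u$.

\begin{lemma}\label{lem:gap}
For every $h\ge1$ there is an instance with $\bar u=2^h$ in which every feasible level vector satisfies $c(N)\ge\frac{h-1}{8}\OPT$.
\end{lemma}

\begin{proof}
On a line, place a facility with capacity $2^h$ and no opening cost at $0$, and unit clients at $1,\dots,2^h$. Then $\OPT=2^{h+1}$, and feasibility forces $N_0=u-d$. The signed sizes of the arcs crossing the unit intervals thus add up to $2^h,2^h-1,\dots,1$. Adding or subtracting a power of two flips a contiguous block of binary digits, so it creates at most two changes between adjacent digits. The numbers above have on average $(h-1)/2$ changes among their lowest $h$ digits. Hence $c(N)\ge2^h(h-1)/4$.
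\end{proof}

\section{Approximation Algorithm}\label{sec:algorithm}

In this section we prove the following two results.

\begin{theorem}\label{thm:bifactor}
Given an instance of CLR and $\varepsilon\in(0,1]$, one can compute a solution in which every facility $w$ has load at most $u(w)+\varepsilon\bar u$ and whose cost is
\[
 O\big(\log(4/\varepsilon)\log\log(4/\varepsilon)\big)\OPT.
\]
The running time is polynomial in the input size, $1/\varepsilon$, and $d(C)/\bar u$.
\end{theorem}

\begin{theorem}\label{thm:exact}
Given an instance of CLR, one can compute a feasible solution of cost $O(\log(4\bar u)\log\log(4\bar u))\OPT$ in time polynomial in the input size and $d(C)$.
\end{theorem}

Theorem~\ref{thm:bifactor} follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:units}, with $2^h$ the least power of two that is at least $2/\varepsilon$. To prove Theorem~\ref{thm:exact}, we cap all capacities at $d(C)$ and round $\bar u$ down to a power of two, which at most doubles the optimum. We then apply Lemma~\ref{lem:split}. Throughout this section,
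\[
 \bar u=2^h,\qquad L:=h+2,\qquad b:=\lceil\log L\rceil+3.
\]

\subsubsection*{Overview}
We build a level vector by solving a sequence of local problems, in each of which a given tree connects all unserved clients. The local algorithm has three steps. Step~1 opens facilities and finds a fractional solution that uses at most a quarter of any capacity away from the tree. Step~2 groups the supplies into nested clusters whose fractional solutions can be scaled up. Step~3 decides how much to draw from each cluster and rounds each level. If Step~1 fails, it returns a certificate instead. Section~\ref{sec:global} uses these certificates to find a suitable sequence of local problems.

\subsection{The Local Problem}
A \emph{local instance} consists of a set $U\subseteq V$, a tree $T$ on a subset of $U$, a set of closed large facilities in $U$, and vectors $\beta_0,\dots,\beta_h\in\mathbb Z^U$. These vectors are nonnegative, except that $\beta_0$ may be negative on $T$. Opening a facility $w$ adds $u(w)/2^j$ to each $\beta_j(w)$. An \emph{extension} opens some facilities and chooses a level vector $N$ on $U$ with $N_j\le\beta_j$ for $0\le j\le h$.

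Let $D(a)$ be the distance from $a$ to the nearest node of $T$. We add the nodes with $D(a)=0$ to $T$ at no cost and call the others \emph{remote}. We are also given a number $R>0$, and we delete all nodes with $D(a)>R$. Define the unserved demand $e$ and the capacities $\gamma_j$ by
\[
 e:=\max\{-\beta_0,0\},\qquad \gamma_j:=2^j\beta_j+e\quad(0\le j\le h),\qquad\gamma_{h+1}:=e.
\]

\subsubsection*{Plans}
A \emph{chain} is a sequence $(a_0,\dots,a_{h+1})$ of nodes, with cost $\sum_{j=0}^h2^{-j}c(a_j,a_{j+1})$. It represents a unit of supply that joins a shipment of size $2^j$ at $a_j$. A \emph{direct path} leads from a closed facility $w$ to a node $v$ and costs $2^{-h}c(w,v)$. A \emph{plan} gives nonnegative weights to chains and direct paths such that
\begin{itemize}
\item the total weight ending at each node $v$ is $e(v)$,
\item the chains with $a_j=a$ have weight at most $\gamma_j(a)$, and
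\item the direct paths from $w$ have weight at most $u(w)$.
\end{itemize}
Its cost is the weighted sum of the costs of its chains and direct paths.

\subsubsection*{Dispersion}
For each integer power $\Delta$ of $4$, let $U_\Delta:=\{a\in U:\Delta/2\le D(a)\le5\Delta\}$. The \emph{scales} of $\Delta$ are the $h+1$ numbers $4^{-2}\Delta,\dots,4^{-h-2}\Delta$. For a nonnegative vector $y$ on the remote nodes, put
\[
 \disp(y):=\sum_\Delta\ \sum_{r\text{ scale of }\Delta}r\cdot\min\Big\{\sum_{p\in U}\eta(p):\ \eta\ge0,\ \sum_{p:\,c(p,a)\le r}\eta(p)\ge y(a)\ \ \forall a\in U_\Delta\Big\}.
\]
This function is subadditive and positively homogeneous. An \emph{$R$-witness} is a plan whose cost, plus the opening cost of the facilities it uses, plus $\disp(\mathbf 1_Y)$, is at most $LR$. Here $Y$ is the set of remote nodes on its chains.

Steps 1 to 3 prove the following lemma. The markers in part (i) are needed only for the analysis in Section~\ref{sec:global}.

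\begin{lemma}\label{lem:local}
There is an absolute constant $K_1\ge1$ such that, with $\Phi:=K_1L(bR+c(T))$, one of the following can be found in polynomial time.
\begin{enumerate}
\item[(i)] An extension whose opening cost plus $c(N)$ is at most $\Phi$, and a family of \emph{markers} $(p,\rho)\in U\times\mathbb R_+$ with $\sum\rho\le\Phi$. For every $a$ in the support of $N$ and every $0<s\le D(a)$, some marker has $\rho\ge s$ and $c(a,p)\le s$.
\item[(ii)] A vector $\pi\ge0$ on the remote nodes, with sum at most $12$, such that $\pi(Y)\ge1$ for every $R$-witness.
\end{enumerate}
\end{lemma}

\subsection{Step 1: Opening Facilities}
We use the rounding theorem of \citet{AMMP}, in the form for general demands used by \citet{ASS}. Consider a metric facility location instance with demands $t(v)$ and capacities $u'(w)$. Suppose that $0\le x(w,v)\le o(w)\le1$, $\sum_wx(w,v)=1$, and $\sum_vt(v)x(w,v)\le u'(w)o(w)$. Then one can open facilities and assign the demands, splittably, with loads at most $2u'(w)$ and at most a constant times the fractional cost.

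\begin{lemma}\label{lem:open}
In polynomial time we obtain either outcome (ii), or a set of facilities to open, a plan whose direct paths start at these facilities, and a vector $y$ with $0<y\le1/4$, such that:
\begin{itemize}
\item for every remote $a$ and every $j$, the chains with $a_j=a$ have weight at most $\gamma_j(a)y(a)$;
\item the opening cost, the cost of the plan, and $\disp(y)$ are all $O(LR+c(T))$.
\end{itemize}
\end{lemma}

\begin{proof}
Plans are flows in an acyclic network. It has one source, a sink of demand $e(v)$ for each $v$, an arc of capacity $\gamma_j(a)$ for each pair $(a,j)$ with $j\le h$, an arc of capacity $u(w)$ for each closed facility $w$, and uncapacitated arcs joining these. Every network node other than the source has a location in $U$. An arc between two such nodes costs at least $2^{-h}$ times their distance.

Consider the linear constraints on a plan $\varphi$ and vectors $y,o$ with entries in $[0,1]$ given by
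\begin{equation}\label{eq:lp}
 \varphi(a,j)\le\gamma_j(a)y(a),\quad \varphi(w)\le u(w)o(w),\quad c(\varphi)+\sum_wf(w)o(w)+\disp(y)\le LR,
\end{equation}
where $a$ is remote and the vectors $\eta$ are further variables. Every $R$-witness satisfies them with $y$ and $o$ its indicator vectors. We run the ellipsoid method \citep{GLS} on \eqref{eq:lp} together with $y\le1/12$. Given a point satisfying these constraints, we either construct the desired plan or separate the point from all $R$-witnesses.

Open the facilities with $o(w)\ge1/24$, and remove the set $F_0$ of the other closed facilities from the network. Let $M$ be twelve times the number of arcs. On each remaining arc, round $2\varphi$ up to a multiple of $1/M$ and impose this value as an additional capacity. Let $g$ be a maximum flow that sends at most $e(v)$ to each sink and has values in $\frac1M\mathbb Z$. No distance exceeds $2R+c(T)$, so $c(g)=O(LR+c(T))$. The flow $g$ satisfies the first assertion with $y':=2y+1/M\le1/4$. Moreover, $\disp(y')=O(LR)$ because $\disp(\mathbf 1)\le|U|R$.

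Let $Z$ be the set of network nodes from which an unsatisfied sink can be reached in the residual network. The arcs leaving $Z$ carry no flow, and the arcs entering $Z$ are saturated. Call an entering arc \emph{soft} if $g$ is below its original capacity. On a soft arc, $g\ge2\varphi$. For $v\in Z$, let $E_v$ be the set of soft arcs entering $v$, and let $t(v)$ be $g(E_v)$ plus the unsatisfied demand of $v$. Consider the following system in variables $q\ge0$, where $w\in F_0$ and $v,v'\in Z$:
\begin{equation}\label{eq:cut}
\begin{gathered}
 \sum_wq(w,v)+\sum_{v'}q(v',v)=t(v),\qquad \sum_vq(v',v)\le\varphi(E_{v'}),\\
 q(w,v)\le o(w)t(v),\qquad\sum_vq(w,v)\le o(w)u(w),\\
 2^{-h}\sum_{a,v}c(a,v)q(a,v)\le c(\varphi)+c(g).
\end{gathered}
\end{equation}

With $g$, $Z$, $F_0$ and the soft arcs fixed, this system is solvable whenever $(\varphi,o)$ comes from an $R$-witness. To see this, consider $\varphi-g$ on the arcs inside $Z$, reversing arcs where it is negative. Entering arcs that are not soft and do not come from $F_0$ satisfy $\varphi\le g$. So the net inflow at $v$, plus $\varphi(E_v)$, plus the flow that $\varphi$ sends from $F_0$ to $v$, is at least $t(v)$. A path decomposition now gives $q$.

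Hence, if \eqref{eq:cut} is unsolvable at the current point, Farkas' lemma gives a separating inequality. Its encoding length has a fixed polynomial bound because $Mg$ is integral.

Suppose that \eqref{eq:cut} is solvable. Call $v$ \emph{good} if $\sum_wq(w,v)\ge t(v)/4$. Start with demand $t$. Repeatedly forward the demand at every node $v$ that is not good to the nodes $v'$, in proportion to $q(v',v)$. Since $\varphi(E_{v'})\le t(v')/2$, forwarding a demand of at most $\alpha t$ produces a demand of at most $\frac43\cdot\frac12\alpha t$. Thus at most $3t(v)$ ever passes through $v$, and in the limit all demand lies at good nodes. The limit is found by solving a linear system.

Assign the demand at each good node $v$ to $F_0$ in proportion to $q(w,v)$. Each fraction is at most $4o(w)$, and $w$ receives at most $12o(w)u(w)$. We can therefore apply the rounding theorem with openings $24o(w)\le1$, capacities $u(w)/2$, and distances $2^{-h}c$. After undoing the forwarding, we have opened facilities of $F_0$ that serve $t$ within their capacities at total cost $O(LR+c(T))$.

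Each path of $g$ enters $Z$ at most once. Replace the paths that enter through a soft arc by direct paths from the new facilities, and serve the unsatisfied demand in the same way. By the triangle inequality the resulting plan costs $O(LR+c(T))$.

If the ellipsoid method ends without a plan, then \eqref{eq:lp} and the generated inequalities define a polytope that contains all $R$-witnesses and no point with $y\le1/12$. Linear programming duality gives $\pi\ge0$ with sum at most $12$ and $\pi^\top y\ge1$ on this polytope.
\end{proof}

\subsection{Step 2: Clustering}
Fix the plan and the vector $y$ from Lemma~\ref{lem:open}. A chain of weight $p$ \emph{owns} $p/y(a_j)$ units of $\gamma_j(a_j)$ if $a_j$ is remote, and $p$ units otherwise. The owned amounts together respect all capacities. By the triangle inequality, every chain satisfies
\begin{equation}\label{eq:chain}
 \sum_{j=0}^{h+1}2^{-j}c(a_0,a_j)\le\sum_{j=0}^h2^{-j}c(a_j,a_{j+1}).
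\end{equation}

\subsubsection*{Clusters}
Fix $\Delta$. We group the first nodes $a_0$ of chains with $\Delta\le D(a_0)<4\Delta$ into nested clusters, with one partition for each scale of $\Delta$, from the smallest scale upwards.

At scale $r$, scan $U_\Delta$ by decreasing $y$, and select a node if it is more than $2r$ away from all nodes selected before. This kind of filtering is familiar from clustering with outliers \citep{CGK}. Consider a cluster of the previous scale, or a single first node if $r$ is the smallest scale. Among the nodes within distance $r$ of one of its members, take one with the largest $y$. This node lies in $U_\Delta$, so a selected node within distance $2r$ of it has at least the same $y$. Assign the cluster to that selected node.

The clusters assigned to a selected node $p$ are the \emph{children} of a new cluster $A$ with \emph{center} $p$. Put $z(A):=y(p)$. The \emph{height} of $A$ is $0$ at the smallest scale and $h$ at the largest, and clusters of height $h$ are \emph{top clusters}. A cluster $A$ of scale $r$ has three properties.
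\begin{itemize}
\item Its members are within $6r$ of its center, by induction from $2\cdot6r/4+3r=6r$.
\item Every node within $r$ of a member is remote and has $y\le z(A)$.
\item Every child $A'$ has $z(A')\le z(A)$, as the center of $A'$ is within $3r/4$ of a member.
\end{itemize}
Join the center of each child to the center of $A$. This edge has length at most $8r$, and we say that it has scale $r$.

\subsubsection*{Notation}
Let $W(A)$ be the weight of the chains starting in $A$. Such a chain is \emph{$j$-near} for $A$ if $c(a_0,a_j)\le r$, and \emph{$j$-far} otherwise. Let $G_j(A)$ be the weight of the $j$-far chains. Then $G_0(A)=0$ and $G_{h+1}(A)=W(A)$. The $j$-near chains own at least $(W(A)-G_j(A))/z(A)$ units of $\gamma_j$, all within $7r$ of the center. Define
\[
 \lambda(A):=r\Big(z(A)+\sum_{j}2^{-j}G_j(A)\Big),\qquad
 \Lambda(A):=\sum_{A'\text{ child of }A}\big(\Lambda(A')+7\lambda(A')\big),
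\]
except that $\Lambda(A):=rW(A)$ at height $0$. Then
\begin{equation}\label{eq:total}
 \sum_{A\text{ top}}\big(\Lambda(A)+\lambda(A)\big)=O(LR+c(T)).
\end{equation}
Indeed, the terms $rz(A)$ sum to at most $\disp(y)$, since the selected nodes are more than $2r$ apart. The terms involving $G_j$ form geometric series, which \eqref{eq:chain} bounds by the cost of the plan. At height $0$ we have $r\le2^{-h}D(a_0)$, which is at most the cost of any chain starting at $a_0$.

The cost of rounding a flow of value $t>0$ on all levels will be measured by
\[
 \omega(t):=1+\sum_{j=0}^h\operatorname{dist}(2^{-j}t,\mathbb Z),\qquad\omega(0):=0.
\]
Note that $\omega(|t\pm t'|)\le\omega(t)+\omega(t')$ and $\omega\le L$. If $t$ has at most $b$ significant binary digits, then $\omega(t)\le2+b/2\le b$. Rounding down to $b$ significant digits retains at least a fraction $\theta:=1-2^{1-b}$ of a number, and $\theta^L\ge1/2$.

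\begin{lemma}\label{lem:collect}
Let $A$ have height $k$ and scale $r$, and let $0<t\le\theta^kW(A)/z(A)$. One can place a total supply $t$ at the centers of the clusters of height $0$ contained in $A$, and find
\begin{itemize}
\item a flow $\xi$ that brings this supply along the cluster edges to the center of $A$, and
\item for each $0\le j\le h+1$, a transport of this supply that leaves at most $tG_j(A)/W(A)$ at the center of $A$ and moves the rest into the part of $\gamma_j$ owned by the $j$-near chains of $A$.
\end{itemize}
Let the \emph{charge} be the sum, over the edges, of the scale times $\omega(\xi)$, plus the sum of $2^{-j}$ times the cost of the $j$-th transport. The charge is at most $14\big(bt\Lambda(A)/W(A)+r\omega(t)\big)$.
\end{lemma}

\begin{proof}
Since $t\le W(A)/z(A)$, the $j$-near chains own at least $t-tG_j(A)/W(A)$. At height $0$, place the supply at the center and move this amount. The charge is at most $14rt$.

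Now let $A$ have children $A_i$, and abbreviate $W(A_i)$ by $W_i$, and likewise $z_i,\lambda_i,\Lambda_i$. Let $m_i$ be $\theta^{k-1}W_i/z_i$ rounded down to $b$ significant digits. Then $m_i\ge\theta^kW_i/z_i\ge W_i/(2z_i)$. The numbers $x_i:=tW_i/(W(A)m_i)$ lie in $[0,1]$ and satisfy $\sum_ix_im_i=t$. Among all vectors with these two properties, choose a vertex $x'$ minimizing
\begin{equation}\label{eq:knapsack}
 \sum_ix'_i\Big(\frac{m_i}{W_i}(14b\Lambda_i+60\lambda_i)+9rb\Big).
\end{equation}
At most one $x'_i$ is fractional. Apply the lemma to each child with $t_i:=x'_im_i>0$, and send $t_i$ along its edge.

For each $j$, move what is left at the centers of the children to the center of $A$. Then move supply into owned capacity until at most $tG_j(A)/W(A)$ is left. This is possible because the children have used only capacity owned by $j$-near chains of $A$. The supply left by a child travels at most $15r$, which adds at most $60t_i\lambda_i/W_i$ to the charge.

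By subadditivity, $\sum_i\omega(t_i)\le\omega(t)+2b\sum_ix'_i$. Each $\omega(t_i)$ enters the charge with coefficient $14r/4+r=4.5r$. So the charge is at most \eqref{eq:knapsack} plus $4.5r\omega(t)$. Evaluating \eqref{eq:knapsack} at $x$, and using $rW_i/m_i\le2rz_i\le8\lambda_i$ and $b\ge4$, bounds it by
\[
 \frac{t}{W(A)}\sum_i(14b\Lambda_i+60\lambda_i+72b\lambda_i)\le\frac{14bt\Lambda(A)}{W(A)}.\qedhere
\]
\end{proof}

\subsection{Step 3: Selecting Supplies and Rounding}

\subsubsection*{Selecting supplies}
For a top cluster $A$ of scale $r(A)$, let $m(A)$ be
\[
 \frac{r(A)W(A)}{4(\Lambda(A)+\lambda(A))}
\]
rounded down to $b$ significant digits, and put $\bar k(A):=W(A)/m(A)$. We will draw a supply $k(A)m(A)$ from $A$, for an integer $k(A)\le\lceil\bar k(A)\rceil$. Both $W(A)$ and $m(A)$ are at most $W(A)/(4z(A))$. So Lemma~\ref{lem:collect} applies, with charge $O(b\,r(A)k(A))$. By \eqref{eq:total}, $\sum_Ar(A)\bar k(A)=O(LR+c(T))$. The vector $v(A)$ with entries
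\[
 v_j(A):=\frac{m(A)G_j(A)}{2^jW(A)}\qquad(1\le j\le h+1)
\]
has $\ell_1$-norm at most $1$.

A newly opened facility $w$ whose direct paths have weight $W>0$ is treated as one more top cluster. It has center $w$, $r:=D(w)$, $m:=2^h$, $G_{h+1}:=W$, and $G_j:=0$ for $j\le h$. Its supply $km\le u(w)$ is placed at $w$, where it fits into the new capacity on levels $0,\dots,h$. The bounds above remain valid.

Connect the center of each top cluster to its nearest node of $T$ by a \emph{link}, which has length at most $80r(A)$. Shortcut the doubled tree $T$ to a path $\Pi$ through its nodes, and order the top clusters by the positions of their links on $\Pi$. The next claim uses the argument of \citet{BG}.

\begin{claim}\label{claim:balance}
One can round each $\bar k(A)$ up or down to an integer $k(A)$ such that $\sum r(A)k(A)\le\sum r(A)\bar k(A)+LR$, every prefix sum of the vectors $(k(A)-\bar k(A))v(A)$ has $\ell_1$-norm at most $L$, and their total is a nonnegative combination of the $v(A)$.
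\end{claim}

\begin{proof}
Start with $k=\bar k$ and reveal the clusters in order. Whenever more than $L$ revealed variables are fractional, move them in a direction that preserves $\sum k(A)v(A)$ and $\sum r(A)k(A)$, until one becomes integral. This is possible because there are only $L$ equations. At the end, round up the at most $L$ fractional variables, each of which has $r(A)\le R$. When a prefix has just been processed, its sum is zero. At most $L$ of its variables change later, each by less than $1$.
\end{proof}

Put $s_j:=2^j\sum_A(k(A)-\bar k(A))v_j(A)$. Then $0\le s_j\le s_{h+1}$, and $s_{h+1}$ is the surplus of selected supply. Let $\mu\in\mathbb R^U$ consist of all supply placed by the top clusters, plus the weight of each chain starting on $T$ at its first node, minus $s_{h+1}$ at the last node of $\Pi$. The vectors $\mu$ and $e$ have the same sum. From now on $\beta_j$ and $\gamma_j$ include the new capacities.

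\begin{claim}\label{claim:transport}
There are vectors $\mu_j\le\gamma_j$, for $0\le j\le h+1$, with the same sum as $\mu$ and $\sum_j2^{-j}\|\mu-\mu_j\|=O(L(bR+c(T)))$.
\end{claim}

\begin{proof}
We describe the transport for level $j$ and weight its cost by $2^{-j}$. A chain starting on $T$ sends its weight to $a_j$, which is paid for by \eqref{eq:chain}. Within the top clusters we use Lemma~\ref{lem:collect}. For $j=0$ this is all. For $j\ge1$, at most $2^jk(A)v_j(A)$ is left at the center of $A$, and we move it along the link. Summed over all levels, these steps cost $O(b(LR+c(T)))$.

We may assume that exactly this amount is left, since a smaller amount can follow part of the same transport. Redistribute it along $\Pi$ so that $G_j(A)=2^j\bar k(A)v_j(A)$ lies at the link of $A$ and $s_j$ lies at the last node. By Claim~\ref{claim:balance}, this costs at most $2Lc(T)$ over all levels. The amount $s_j$ is cancelled by the term $-s_{h+1}$.

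Finally, send the amount $G_j(A)$ to the nodes $a_j$ of the $j$-far chains of $A$, according to their weights. The distance is $c(a_0,a_j)+O(r(A))=O(c(a_0,a_j))$, so \eqref{eq:chain} applies again. For a new facility, send it to the ends of its direct paths, which at most doubles their length. Every chain uses only capacity that it owns.
\end{proof}

\subsubsection*{Rounding the levels}
Let $\nu:=\mu-e$. Extend the flows $\xi$ of Lemma~\ref{lem:collect} by $k(A)m(A)$ on each link and by a flow on $\Pi$, so that the divergence is $\nu$. The sum of $c\cdot\omega(\xi)$ over all edges is $O(L(bR+c(T)))$.

For $0\le j\le h$, round $2^{-j}\xi$ to the nearest integer on each edge, and let $N'_j$ be the divergence. Then $\sum_j\|N'_j-2^{-j}\nu\|$ obeys the same bound. Obtain $N_j$ by a cheapest transport of the excess $\max\{N'_j-\beta_j,0\}$ into the room $\max\{\beta_j-N'_j,0\}$. This transport can be chosen integral. By the triangle inequality, it yields a vector nearest to $N'_j$ among all vectors below $\beta_j$ with sum zero. One such vector is $2^{-j}(\mu_j-e)$, so
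\[
 \|N_j-2^{-j}\nu\|\le2\|N'_j-2^{-j}\nu\|+2^{-j}\|\mu-\mu_j\|.
\]
Since $\mu_{h+1}=e$, we also have $\|N_{h+1}-2^{-h-1}\nu\|=2^{-h-1}\|\mu-\mu_{h+1}\|$. Therefore
\[
 c(N)\le3\sum_{j=0}^{h+1}\|N_j-2^{-j}\nu\|=O(L(bR+c(T))).
\]

\subsubsection*{Markers}
Place a marker with $\rho=200r$ at the center of every cluster of scale $r$ from which supply is drawn, including the new facilities. For each arc of the integral transports just used, place a marker at its head, with $\rho$ equal to $200$ times its length. The total is $O(L(bR+c(T)))$, because $\omega\ge1$ on every used edge.

Let $a$ be in the support of $N$ and let $0<s\le D(a)$. The support of $N'_j$ and all excess lie on $T$ or at marked centers. So either $a$ is the head of an arc of length at least $s/200$ and its own marker suffices, or $a$ is within $s/200$ of a marked center $a'$ with $D(a')\ge s/2$. In the latter case, go up from the cluster of $a'$ to the first cluster of scale at least $s/200$. It exists because the top scale is at least $D(a')/80$. Either its center is $a'$, or its scale is below $s/50$ and its center is within $12s/50$ of $a'$. Its marker has the required properties. This completes the proof of Lemma~\ref{lem:local}.

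\subsection{Combining the Local Solutions}\label{sec:global}
We follow the global-to-local scheme of \citet[Section~3]{ZXcable} and use their decomposition lemma. Here $\partial X$ is the set of edges of the complete graph on $V$ with exactly one end in $X$.

\begin{lemma}[\citealp{ZXcable}]\label{lem:regions}
Given a nonnegative rational edge vector $x$ and a rational $\delta>0$, one can partition $V$ in polynomial time into sets $S_i$, arrange these sets in a rooted tree, and find a spanning tree $T_i$ of each $S_i$, with the following properties. The \emph{region} $V_i$, the union of $S_i$ and its descendants, satisfies $x(\partial V_i)<\delta$, and $\sum_ic(T_i)\le2c^\top x/\delta$.
\end{lemma}

\subsubsection*{Processing the regions}
Fix a budget $B>0$ and a vector $x$ with $c^\top x\le B$. The value of $\delta$ is chosen below. We process the regions from the leaves to the root.

The local instance for $V_i$ has $U=V_i$ and $T=T_i$. Its vectors $\beta_j$ are the bounds on $N_j$ given by \eqref{eq:feasible} for the facilities open so far, rounded down, minus the level vectors chosen so far. All child regions have been served, so only $\beta_0$ can be negative, and only on $S_i$.

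Apply Lemma~\ref{lem:local} with $R=B/n,2B/n,4B/n,\dots$ until outcome (i) occurs. Denote this value by $R_i$, the level vector by $N^i$, and put $\Phi_i:=K_1L(bR_i+c(T_i))$. If this succeeds for all regions, then $\sum_iN^i$ is feasible, and Lemma~\ref{lem:levels} gives a solution of cost at most $2\sum_i\Phi_i$.

\subsubsection*{Constructing witnesses}
Fix a feasible solution of cost at most $B$. A region is \emph{crossed} if one of the tours uses an edge of its boundary. For an uncrossed region $V_i$, let $J_i$ index the crossed regions whose nearest uncrossed ancestor is $V_i$. No tour enters or leaves $Q_i:=S_i\cup\bigcup_{l\in J_i}S_l$. Let $B_i$ be the cost of the solution within $Q_i$. The sets $Q_i$ partition $V$, so $\sum_iB_i\le B$.

\begin{lemma}\label{lem:witness}
There is an absolute constant $K_2\ge1$ with the following property. If $V_i$ is uncrossed and $R\ge K_2(B_i+\sum_{l\in J_i}\Phi_l/L)$, then its local instance has an $R$-witness whose set $Y$ lies in the crossed children of $V_i$.
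\end{lemma}

\begin{proof}
Let $N^*$ be the level vector given by Lemma~\ref{lem:levels}(a) for the tours in $Q_i$, and put $H:=N^*-\sum_{l\in J_i}N^l$. Adding $H$ to the current solution on $V_i$ gives $N^*$ on $Q_i$. On each maximal uncrossed proper subregion, it restores the solution obtained when that region was completed. So $H$ is an extension, once we open the set $F^*$ of closed facilities used by the tours in $Q_i$. Hence $H'_j:=H_j-2^{-j}u\mathbf 1_{F^*}$ satisfies $H'_j\le\beta_j$ for $0\le j\le h$.

We build a flow on $V_i\times\{0,\dots,h\}$. In layer $j$, take the flow along the tours from Lemma~\ref{lem:levels}(a), add the reverses of optimal flows for $N^l_j-2N^l_{j+1}$ with $l\in J_i$, and multiply by $2^j$. Price this layer at $2^{-j}c$. At each node $a$, send $2^jH'_j(a)$ from layer $j-1$ up to layer $j$, where a negative amount goes down. Let $H'_0(a)$ enter at $(a,0)$, and let $u(w)$ enter at $(w,h)$ for $w\in F^*$. Flow is conserved, and the cost is at most $LB_i+\sum_{l\in J_i}\Phi_l$.

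Decompose this flow into paths and cycles, and keep paths of total weight $e(v)$ ending at each $v$. A path entering from $F^*$ in layer $h$ becomes a direct path. Any other path becomes a chain. Here $a_0$ is its first node, and $a_j$ is the node at which it first enters layer $j$, or its last node if it never does. Between $a_j$ and $a_{j+1}$ the path stays in layers at most $j$, so the cost does not increase. The chains with $a_j=a$ have weight at most $\gamma_j(a)$. We have obtained a plan.

For $l\in J_i$, let $X_l$ be the union of $S_l$ and the support of $N^l$, and put $\sigma_l:=c(T_l)+R_l\le\Phi_l/L$. The diameter of $X_l$ is at most $2\sigma_l$. Every node used by the plan is joined to $S_i$ by a walk whose steps are tour edges in $Q_i$ or \emph{jumps} within a set $X_l$. We may assume that this walk uses each edge and each $X_l$ at most once. Thus $Y$ lies in the crossed children, and all used nodes have $D\le B_i+2\sum_l\sigma_l$. The lemma now follows from the claim below.
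\end{proof}

\begin{claim}\label{claim:disp}
The plan just constructed satisfies $\disp(\mathbf 1_Y)=O(LB_i+\sum_{l\in J_i}\Phi_l)$.
\end{claim}

\begin{proof}
Let each tour edge in $Q_i$ and each edge of a tree $T_l$, $l\in J_i$, give its length as \emph{mass} to both of its ends. Give one node of each $T_l$ the additional mass $R_l$. The total mass is at most $2B_i+2\sum_l\sigma_l$.

Fix $\Delta$ and a scale $r$. Choose a maximal set of nodes in $Y\cap U_\Delta$ with pairwise distances greater than $r$. Its size bounds the corresponding minimum in $\disp(\mathbf 1_Y)$, and the balls of radius $r/2$ around its nodes are disjoint. We show that the ball around each such node $a$ has mass at least $r/8$, or contains a marker of a region in $J_i$ with $\rho\ge r/16$.

Follow the walk from $a$ until it first gets farther than $r/4$ from $a$. This happens because $D(a)\ge8r$. Suppose that it makes a jump from a node $a'\in X_l$. If $a'$ is at distance at least $r/16$ from $T_l$, Lemma~\ref{lem:local}(i) supplies the marker. Otherwise $T_l$ has a node within $5r/16$ of $a$. If $T_l$ leaves the ball, it contributes mass at least $3r/16$. If it does not, it contributes mass at least $\sigma_l$, which is at least half the length of the jump. A step along a tour edge contributes its full length. So, unless a marker was found, the mass is at least $r/8$.

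Every point in one of these balls has $\Delta/4\le D\le6\Delta$, so it is counted for at most three values of $\Delta$. Each unit of mass is therefore counted $O(L)$ times. A marker is counted only at scales $r\le16\rho$, whose sum is $O(\rho)$. The markers of region $l$ have $\sum\rho\le\Phi_l$.
\end{proof}

\subsubsection*{Analysis}
Set $\delta:=1/(26K_1K_2b)$. We run the ellipsoid method over edge vectors $x$ with entries in $[0,1]$ and $c^\top x\le B$. For each $x$ we return either a solution or an inequality that $x$ violates and that holds for the incidence vector $\chi$ of the edges of every feasible solution of cost at most $B$.

If outcome (ii) returns $\pi$ for the region $V_i$, define the linear function
\[
 \psi(x'):=x'(\partial V_i)+\sum_a\pi(a)\,x'(\partial V_{i,a}),
\]
where $V_{i,a}$ is the child region containing $a$. Then $\psi(x)\le13\delta\le1/2$. If $\psi(\chi)<1$, then $V_i$ is uncrossed and every set $Y$ in its crossed children has $\pi(Y)<1$. By Lemma~\ref{lem:witness}, the value $R$ that was tried then satisfies
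\begin{equation}\label{eq:small}
 R<K_2\Big(B_i+\sum_{l\in J_i}\Phi_l/L\Big).
\end{equation}

Suppose that outcome (ii) occurs for some $R\ge K_2(B+\sum_l\Phi_l/L)$, where the sum is over the regions already processed. Then \eqref{eq:small} is impossible, so we stop and return $\psi(x')\ge1$. In particular, only polynomially many values of $R$ are tried.

Otherwise all regions are completed. Let $I:=\{i:R_i>B/n\}$, and for $i\in I$ let $\psi_i$ come from the attempt with $R_i/2$. Each crossed region belongs to exactly one set $J_i$. By \eqref{eq:small}, every $\chi$ satisfies
\begin{equation}\label{eq:global}
 \sum_{i\in I}R_i\big(1-\psi_i(x')\big)\le2K_2\Big(B+\sum_l\frac{\Phi_l}{L}\,x'(\partial V_l)\Big).
\end{equation}
If $x$ violates \eqref{eq:global}, we return it. If not, then Lemma~\ref{lem:regions} gives
\[
 \sum_iR_i\le B+4K_2B+4K_1K_2\delta\Big(b\sum_iR_i+\frac{2B}{\delta}\Big)=O(B)+\frac{2}{13}\sum_iR_i.
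\]
Hence $\sum_iR_i=O(B)$. Since also $\sum_ic(T_i)=O(bB)$, the solution costs $O(LbB)$.

The returned inequalities depend on $x$ only through the regions and trees, so their encoding lengths have a fixed polynomial bound. The ellipsoid method therefore finds a solution after polynomially many iterations, or shows that $B<\OPT$. We double $B$ until a solution is found. We start with $B$ so small that the bound $O(LbB)$ is below every positive distance and opening cost, which also covers the case $\OPT=0$. The entries of the final level vector are $O(n\,d(C))$ in absolute value, so the tours are constructed in the stated time. This proves Theorem~\ref{thm:exact}, and with it Theorem~\ref{thm:bifactor}.

\section{Algorithm Variants}\label{sec:variants}

\subsection{A Guarantee Independent of the Capacities}
For very large $\bar u$, a tree embedding gives a better bound. This approach was used before for identical vehicles \citep{Hu,ZSX} and for the airport and railway problem \citep{ST}. The additional observation needed here is that the net export of a set can always be handed to its largest vehicles.

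\begin{theorem}\label{thm:tree}
There is a randomized algorithm that computes a feasible solution to CLR of expected cost $O(\log n)\OPT$, in time polynomial in the input size and $d(C)/\bar u$.
\end{theorem}

\begin{proof}
Cap the capacities at $d(C)$ and apply Lemma~\ref{lem:split}. Regard a small facility as one vehicle of capacity $u(w)$, and a large one as $u(w)/\bar u$ vehicles of capacity $\bar u$. By \citet{FRT}, we can sample a laminar family, containing $V$ and all singletons, with the following property. If $r(A)$ is the diameter of the parent of $A$, then for all $a,a'\in V$ the expected sum of $r(A)$ over the sets separating $a$ from $a'$ is $O(\log n)\,c(a,a')$.

An \emph{export scheme} opens facilities and chooses integers $g(A)$ with $g(V)=0$ and $g(\{a\})\le u(a)-d(a)$, where closed facilities have capacity zero. For each nonsingleton set $A$, the value $g(A)$ is at most the sum of the values of its children. If $g(A)<0$, put $k(A):=1$. Otherwise let $k(A)$ be the least number of vehicles of open facilities in $A$ with total capacity at least $g(A)$. The cost of the scheme is the opening cost plus $\sum_{A\ne V}r(A)k(A)$.

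Take an optimal solution with at most one tour per small facility, and let $g(A)$ be the load of the facilities in $A$ minus $d(A)$. At least $k(A)$ tours cross the boundary of $A$. So the cheapest scheme has expected cost $O(\log n)\OPT$.

We can find a scheme within a constant factor of the cheapest. Guess its cost $B$ within a factor $2$, and round each of the at most $3n$ cost terms up to a multiple of $B/n$. For each set $A$, each budget, and each number of vehicles of open large facilities in $A$, compute the largest attainable $g(A)$. The value $k(A)$ depends only on that number and on $g(A)$, and larger values at the children never hurt. The children can thus be combined by the usual knapsack recursion.

It remains to turn a scheme into tours, which we do from the leaves upwards. After $A$ is processed, each of its vehicles has a tour within $A$. If $g(A)<0$, the unserved demand in $A$ is at most $-g(A)$ and is arranged on one \emph{pending path}. If $g(A)\ge0$, all demand in $A$ is served and the $k(A)$ largest vehicles in $A$, called its \emph{exporters}, have total spare capacity at least $g(A)$. This is immediate for singletons.

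To process another set $A$, empty the tours of its exporters, if it has any. Concatenate these tours and the pending paths of the children into one path. Hand out consecutive pieces of this path, first filling those exporters of the children that are not exporters of $A$, and then the exporters of $A$. What remains is pending.

The capacity available in this process is at least the demand on the path plus $g(A)$. This gives the invariant if $g(A)\le0$. If $g(A)>0$, then either the exporters of $A$ remain empty, or the other vehicles used are full. In both cases the exporters have spare capacity at least $g(A)$.

Each concatenation and each piece adds $O(\operatorname{diam}A)$ to the total length of tours and pending paths. Their number is $O(k(A)+\sum_{A'}k(A'))$, where $A'$ ranges over the children. Since $\operatorname{diam}A=r(A')$, and $\operatorname{diam}A\le r(A)$ for $A\ne V$, the final cost is within a constant factor of the cost of the scheme.
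\end{proof}

\subsection{Serving Each Client by a Single Tour}
The algorithm of \citet{CDM} serves each client by one tour when demands are small. Our solutions can be given the same property.

\begin{corollary}
Suppose that $d_{\max}:=\max_vd(v)\le\bar u$. In Theorems~\ref{thm:bifactor}, \ref{thm:exact} and~\ref{thm:tree}, every client can be served by a single tour if the load bounds are increased by $d_{\max}$ and the cost by a factor $3$.
\end{corollary}

\begin{proof}
View the deliveries as a flow from a common source through facilities and tours to clients. By \citet{DGG}, a single-source flow can be made unsplittable in polynomial time, within its support, while increasing the flow on each arc by at most $d_{\max}$. Each tour then delivers at most $2\bar u$. Packing its clients greedily divides it into at most three tours.
\end{proof}

\section{Conclusions and Outlook}\label{sec:conclusions}
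For arbitrary facility capacities, an excess of $\varepsilon\bar u$ per facility suffices for a cost factor that is nearly logarithmic in $1/\varepsilon$. Without any excess, we obtain the factors $O(\log\bar u\log\log\bar u)$ and $O(\log n)$.

The question of \citet{CDM} remains open for instances with facilities smaller than a vehicle: we have neither found a constant-factor approximation nor ruled one out. It would already be interesting to obtain a constant independent of $\varepsilon$ in polynomial time for each fixed $\varepsilon$. By Lemma~\ref{lem:gap}, our bound on level vectors is tight up to the factor $\log\log\bar u$. A constant factor would require an analysis in which shipments of many different sizes pay only once for a route that they share.

\end{document}
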